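\documentclass[12pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}\newcommand{\g}{\mathfrak g}\newcommand{\eps}{\varepsilon}
\newcommand{\Ev}{\operatorname{Ev}}\newcommand{\ev}{\operatorname{ev}}
\newcommand{\ad}{\operatorname{ad}}\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\sign}{\operatorname{sign}}\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}
\title{Exceptional refined counts of rational tropical curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
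\maketitle

\begin{abstract}
We determine the values of the parameter $y$ for which the Block--G\"ottsche multiplicity extends to an invariant count of rational tropical curves in $\R^m$. The extension is required to share three features of the complex multiplicity: it is computed vertex by vertex, it has at most $m-1$ states on a primitive edge, and it has no preferred directions. In $\R^3$ an extension exists if and only if $y$ is a root of unity of order at most six. For $y\ne1$ such extensions come from the Lie algebras $G_2$, $F_4$, $E_7$ and $E_8$. For $m\ge4$ only $y=1$ is possible. We also express these invariants, and Shustin's spatial invariant, as weighted counts of complex curves.
\end{abstract}

{\it MSC-2020}: 14N10, 14T15, 17B25

\section*{Introduction}
Block and G\"ottsche \cite{BG} replaced the multiplicity of a plane tropical curve by a Laurent polynomial in $y^{1/2}$, and Itenberg and Mikhalkin \cite{IM} proved that the resulting count is invariant. Shustin \cite{Sh} asked which other tropical counts can be refined, and what the refined invariants mean in algebraic geometry. He pointed out the difficulty in dimension $m\ge3$: the complex multiplicity of Nishinou and Siebert \cite{NS} is not a product over vertices.

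The refined counts of rational curves in \cite{Bl,Ma,Sh} get around this by means of an auxiliary $2$-form, which makes the problem resemble a planar one. Parker's formula in $\R^3$ \cite{Pa} needs no such choice, but it involves tropical curves of all genera together. Mandel and Ruddat \cite{MR} found that the complex multiplicity of a rational curve is an iterated bracket of divergence-free polyvector fields on a torus. They noted that a suitable deformation of this bracket would give refined invariants, and left its existence open. For deformations by differential operators, a rigidity theorem for divergence-free vector fields is due to Lecomte and Roger \cite{LR}.

In this note we study the count of rational curves whose ends lie in prescribed hyperplanes. We look for refinements having the size and the symmetry of the complex multiplicity (Definition \ref{def}), with no restriction on how they depend on the slopes of the edges. The main result, Theorem \ref{main}, lists all values of $y$ which occur. For $m=3$ these are the roots of unity of order $k\le6$, and they are realized by the following Lie algebras:
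\[
\begin{array}{c|c|c|c|c|c|c}
k&1&2&3&4&5&6\\ \hline
&\text{divergence-free vector fields}&G_2&F_4&E_7&E_8&E_8
\end{array}
\]
For $m\ge4$ only $y=1$ occurs. Thus there is no one-parameter refinement of this kind outside the plane, but dimension three has isolated ones. For $k=3,5$ we give the new multiplicities by explicit $2\times2$ matrices over $\Z[\xi]$, $\xi^k=1$. Modulo $1-\xi$ they reduce to the complex multiplicity.

In the last section we show that every locally invariant count of rational tropical curves, in any dimension, equals a count of complex curves weighted by a rational function. This applies to the exceptional invariants and to the spatial invariant of \cite{Sh}. Interpretations of a different kind are known in the plane \cite{Bo,Mi}.

Several ingredients are borrowed. The relation between tropical invariance and the Jacobi identity appears in \cite{LP,MR}, and the use of orientation signs in \cite{Bl}. The gradings of $G_2$, $F_4$, $E_8$ of prime order go back to Alekseevskii \cite{Al}; see \cite{El,Wi} for other models. For even orders we use the classification of commuting triples \cite{BFM}. Encoding Jacobi relations by logarithmic forms and pushing these forward is an idea from the theory of scattering amplitudes \cite{ABHY}.

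\section{Rational tropical curves and vertex rules}

{\bf(1)} Fix a degree $\Delta=(a_0,\dots,a_n)$, $n\ge2$, consisting of nonzero vectors of $\Z^m$ with sum zero. Labeled rational tropical curves of degree $\Delta$ form a balanced fan $\mathcal M^{\rm trop}_{0,n+1}\times\R^m$ of dimension $d=n+m-2$, whose maximal cones correspond to trivalent trees $\Gamma$ \cite{GKM}. Choose integral covectors
\[
\mu_i\in a_i^\perp\quad(1\le i\le n),\qquad \nu_1,\dots,\nu_{m-2}\in a_0^\perp .
\]
Each of them is constant on the corresponding end. Their values define the evaluation map $\Ev$ to $\R^d$, and we count the curves in $\Ev^{-1}(\mathbf c)$ for generic $\mathbf c\in\R^d$. The {\it complex multiplicity} of $\Gamma$ is $|\det\Ev|$ on its cone.

Direct all edges of $\Gamma$ towards the end $0$. Assign to each edge the sum of the vectors $a_i$ behind it, and order the two incoming edges at each vertex. For $\mu\in a^\perp$ and $\mu'\in b^\perp$ put
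\begin{equation}\label{classical}
[\mu,\mu']=\mu(b)\mu'-\mu'(a)\mu\in(a+b)^\perp .
\end{equation}
This is the bracket of divergence-free vector fields on a torus. Let $w_\Gamma(\mu)$ be the iterated bracket of $\mu_1,\dots,\mu_n$ prescribed by $\Gamma$, and define $D_\Gamma\in\Z$ by
\[
\det\big(\eta,w_\Gamma(\mu),\nu_1,\dots,\nu_{m-2}\big)=D_\Gamma\cdot\eta(-a_0)\quad\text{for all covectors }\eta .
\]
Then $|D_\Gamma|$ is the complex multiplicity \cite{MR}. Indeed, this is immediate for $n=2$. If $n>2$ and the ends $i,j\ne0$ share a vertex, expand $\det\Ev$ along the column of the adjacent finite edge. This replaces the two ends by one end with covector $[\mu_i,\mu_j]$.

Call $\Gamma$ {\it flat} if the two incoming vectors at some vertex are linearly dependent. In this case $D_\Gamma=0$. For independent $a,b$ the values of (\ref{classical}) span $(a+b)^\perp$ over $\mathbb Q$, so for other trees $D_\Gamma$ is a nonzero polynomial in the covectors. We always assume that the covectors are {\it generic}, meaning that $D_\Gamma\ne0$ for every non-flat $\Gamma$.

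\smallskip
{\bf(2)} A {\it vertex rule} is a graded complex vector space $\g=\bigoplus_{a\in\Z^m}\g_a$, with $\g_0=0$, and a skew-symmetric bilinear bracket $\g_a\times\g_b\to\g_{a+b}$ which vanishes for dependent $a,b$. Given states $v_i\in\g_{a_i}$, $1\le i\le n$, form the iterated bracket $w_\Gamma(v)$ and set
\begin{equation}\label{count}
N_\g(\mathbf c)=\sum_{\Gamma\in\Ev^{-1}(\mathbf c)}\sign(D_\Gamma)\,w_\Gamma(v)\in\g_{-a_0}.
\end{equation}
The summands do not depend on the orderings at the vertices.

A multiplicity is {\it locally invariant} if, at each cone of codimension one on which $\Ev$ is injective, the adjacent maximal cones mapped to the two sides of the wall have equal total multiplicities. Moving $\mathbf c$ along a generic path shows that the count is then independent of $\mathbf c$.

\begin{lemma}[cf. \cite{LP,MR}]\label{jacobi}
If $\g$ is a Lie algebra, the multiplicity in (\ref{count}) is locally invariant. Conversely, if all counts (\ref{count}) are independent of $\mathbf c$, then $\g$ is a Lie algebra.
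\end{lemma}

\begin{proof}
A cone of codimension one has one four-valent vertex, with three resolutions $\Gamma_j$. Order their edges as in the Jacobi identity, so that $\sum D_{\Gamma_j}=0$. Let $t_j\in\R$ be the image, modulo the wall, of the ray which lengthens the new edge of $\Gamma_j$. Balancing gives $\sum t_j=0$, and the numbers $|t_j|$ are proportional to $|D_{\Gamma_j}|$. Hence the triples $(t_j)$ and $(D_{\Gamma_j})$ are proportional. Flat trees have $w_\Gamma(v)=0$, so the jump across the wall is $\pm\sum_jw_{\Gamma_j}(v)$. The Jacobi identity makes it zero. For $n=3$ the jump is the Jacobi expression itself, which proves the converse.
\end{proof}

{\bf(3)} For $y\in\C^*$ put $[k]_y=(y^{k/2}-y^{-k/2})/(y^{1/2}-y^{-1/2})$, with $[k]_1=k$. The {\it sine algebra} $\mathfrak s_y$ has a basis $f_a$, $a\in\Z^2\setminus\{0\}$, with
\[
[f_a,f_b]=[a\wedge b]_y\,f_{a+b}.
\]
Up to graded isomorphism it does not depend on the choice of $y^{1/2}$. For $m=2$, $\mu_i=a_i\wedge\cdot$ and $v_i=f_{a_i}$, formula (\ref{count}) is the Block--G\"ottsche count.

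Let $P=\Z^2\times\{0\}\subset\Z^m$.

\begin{definition}\label{def}
A refinement in $\R^m$ with parameter $y$ is a vertex rule $\g$ which is a Lie algebra and satisfies the following conditions.
\begin{enumerate}
\item[(R1)] $\dim\g_a\le m-1$ for primitive $a$.
\item[(R2)] A group $G$, with a surjection $G\to SL_m(\Z)$, acts on $\g$ by automorphisms, and $\gamma\g_a=\g_{\gamma a}$. If $\gamma$ fixes a primitive vector $a$ and acts trivially on $\Z^m/\Z a$, then it acts on $\g_a$ by a scalar.
\item[(R3)] There is a graded homomorphism $\ell:\bigoplus_{a\in P}\g_a\to\mathfrak s_y$ which is nonzero in each primitive degree. Its kernels $K_a\subset\g_a$ in primitive degrees are permuted by the subgroup $G_P$ preserving the oriented plane $P$.
\end{enumerate}
\end{definition}

Condition (R2) says that no direction is preferred, and that the states on an edge depend, up to scalars, only on its normal lattice. Condition (R3) says that on plane curves one recovers the Block--G\"ottsche weights. The rule (\ref{classical}), with $\g_a=a^\perp\otimes\C$, is a refinement with $y=1$, where $\ell$ is restriction to $P$. The weights of \cite{Bl,Ma,Sh}, evaluated on a fixed $2$-form, fail (R2) in general.

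\section{The exceptional tropical invariants of space}
In this section $m=3$, and we write $\nu=\nu_1$.

\subsection{Refined multiplicity at a root of unity of order three or five}
Let $p\in\{3,5\}$ and let $\xi$ be a primitive $p$-th root of unity. Put
\[
h=\xi-\xi^{-1},\qquad R=\Z[\xi][\eps]/(\eps^2-h\eps),
\]
and identify $s+t\eps$ with the column $(s,t)$. Consider the matrices
\[
S=\mat01{-1}0,\quad T=\mat1011,\quad U=ST^{-1}S^{-1}=\mat1101,
\]
and define
\[
\rho(S)=S,\qquad\rho(T)=\mat{\xi^{-1}}01\xi,\qquad\text{so that}\quad\rho(U)=\mat{\xi^{-1}}10\xi .
\]
The operator $\rho(T)$ is multiplication by $\tau=\xi^{-1}+\eps$. The relations $S^4=1$, $(ST)^3=S^2$, $T^p=1$ hold for $\rho$. They present $SL_2(\F_p)$, because the triangle groups $(2,3,3)$ and $(2,3,5)$ have orders $12$ and $60$. So $\rho$ is a representation of $SL_2(\F_p)$, with $\rho(-1)=-1$.

A {\it frame} is a triple $(a;b,c)$ in $\F_p^3$ of determinant $1$. A {\it state} on $a\ne0$ is an $R$-valued function $x$ on the frames $(a;b,c)$ such that
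\[
x(a;b',c')=\rho(\gamma)\,x(a;b,c)\quad\text{whenever}\quad\binom{b'}{c'}\equiv\gamma\binom bc\pmod a .
\]
The states form a module $\mathcal E_a\simeq R$; we put $\mathcal E_0=0$. For $x\in\mathcal E_a$ and $x'\in\mathcal E_b$, set $[x,x']=0$ if $a,b$ are dependent. Otherwise complete them to a frame and set
\begin{equation}\label{vertex}
[x,x'](a+b;b,c)=x(a;b,c)\cdot x'(b;-a,c).
\end{equation}
Replacing $c$ by $c+\alpha a+\beta b$ multiplies both sides by $\tau^{\beta-\alpha}$, so the bracket is well defined. Computing $[x',x]$ in the frame $(b;a,-c)$ shows that it is skew-symmetric. We obtain a vertex rule $\g_a=\mathcal E_{a\bmod p}\otimes\C$.

Suppose that all $a_i$, $\mu_i$ and $\nu$ are nonzero modulo $p$. For $i\ge1$ choose a frame $(a_i;b,c)$ with $\mu_i(b)=0$, $\mu_i(c)=1$, and let $v_i$ be the state with value $\eps$ on it. Choose also a frame $(-a_0;b,c)$ with $\nu(b)=0$, $\nu(c)=1$. If $w_\Gamma(v)$ has value $s+t\eps$ on the latter frame, define
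\[
M_\xi(\Gamma)=\sign(D_\Gamma)\,s\in\Z[\xi].
\]
Other choices of frames multiply all $M_\xi(\Gamma)$ by the same power of $\xi$.

\subsection{The invariance statement}

\begin{theorem}\label{odd}
The sum of $M_\xi(\Gamma)$ over $\Ev^{-1}(\mathbf c)$ does not depend on the generic point $\mathbf c$, and
\[
M_\xi(\Gamma)\equiv|D_\Gamma|\pmod{1-\xi}.
\]
The rule (\ref{vertex}) is a refinement with parameter $y=\xi^4$. The Lie algebra $\bigoplus_{a\in\F_p^3}\mathcal E_a\otimes\C$ is $F_4$ for $p=3$ and $E_8$ for $p=5$.
\end{theorem}

\begin{example}
Take $n=2$, $a_1=e_1$, $a_2=e_2$, $\mu_1=(0,1,1)$, $\mu_2=(-1,0,1)$ and $\nu=(1,-1,0)$. With $c=e_3$, both factors in (\ref{vertex}) can be taken equal to $1+\xi\eps$. The complex multiplicity is $2$, while $M_\xi=\xi+\xi^{-1}$ up to a power of $\xi$.
\end{example}

\begin{remark}
Up to normalization, $\rho$ is the Burau representation, and the product in $R$ is the rule for the Kauffman bracket of a sum of tangles. This suggested formula (\ref{vertex}), but is not used below.
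\end{remark}

\subsection{Proof of the invariance}
By Lemma \ref{jacobi} we have to check the Jacobi identity for $x_1\in\mathcal E_a$, $x_2\in\mathcal E_b$, $x_3\in\mathcal E_c$. After reordering, $\det(a,b,c)$ equals $1$, $0$ or, if $p=5$, $2$.

\smallskip
{\bf(1)} Let $\det(a,b,c)=1$. Identify $x_1,x_2,x_3$ with their values on $(a;b,c)$, $(b;c,a)$, $(c;a,b)$. Applying (\ref{vertex}) twice, we find that the value of $[[x_1,x_2],x_3]$ on $(a+b+c;c,-b)$ is
\[
F(x_1,x_2,x_3)=S(x_1\cdot Sx_2)\cdot\rho(U)x_3 .
\]
The passage from the frame $(a+b+c;a,-c)$ to this frame acts by
\[
C=\rho(S^{-1}U^{-1})=\mat0{-\xi^{-1}}\xi{-1},\qquad 1+C+C^2=0 .
\]
So we need $F(x_1,x_2,x_3)+CF(x_2,x_3,x_1)+C^2F(x_3,x_1,x_2)=0$. This is clear for $(1,1,1)$ and $(\eps,\eps,\eps)$. Up to cyclic order two cases remain, in which the three terms are
\[
\begin{array}{llll}
(1,1,\eps):&(-1,-\xi),&(\xi^{-2},\xi^{-1}),&(h\xi^{-1},h);\\[2pt]
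(1,\eps,\eps):&(0,-\xi^2),&(0,1),&(0,h\xi).
\end{array}
\]
Both sums vanish.

\smallskip
{\bf(2)} Let the three vectors lie in a plane, and fix a vector $e$ outside it. Identify a state on a vector $a$ of the plane with its value on $(a;a',e)$, where $a'$ also lies in the plane. If $\det(a,b,e)=k\ne0$, the bracket becomes
\[
H_k^{-1}(H_kx\cdot H_kx'),\qquad H_k=\rho(\operatorname{diag}(k,k^{-1})).
\]
For $k=\pm1$ this is $\pm xx'$.

Identify $R\otimes\C$ with $\C\times\C$ by $\eps\mapsto(0,h)$, and denote the exchange of the factors by a bar, so that $\bar\tau=\tau^{-1}$. Let $p=5$, $\varphi=\xi+\xi^{-1}$ and $\varphi'=\xi^2+\xi^{-2}$. Since $H_2$ conjugates $\rho(T)$ to its inverse, $H_2x=H_2(1)\,\bar x$. From $H_2=\rho(U^2T^2U^2S^{-1})$ we compute
\[
H_2(1)=\varphi+(\xi^2-\xi^{-2})\eps=(\varphi,\varphi')\in\C\times\C .
\]
Hence the bracket for $k=\pm2$ is $\pm(\varphi',\varphi)\,xx'$.

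For both values of $p$, then, the plane carries the direct sum of two Lie algebras with structure constants $[k]_y$, where $y^{1/2}=\xi^2$ and $y^{1/2}=\xi$ respectively. This proves the Jacobi identity in this case. Each summand is $\mathfrak{sl}_p$, written in the basis of monomials in the clock and shift matrices.

\smallskip
{\bf(3)} Let $p=5$ and $\det(a,b,c)=2$. Extend states to triples of determinant $2$ by $x(a;b,c):=x(a;b,c/2)$. Formula (\ref{vertex}) remains valid. The substitutions $T$ and $S$ now act by $\tau^3$ and $S'=H_2S$. Put $\eps'=H_2\eps=(\varphi h,0)$. Then
\[
(\eps')^2=(\xi^2-\xi^{-2})\eps',\qquad\tau^3=\xi^{-2}+\eps',\qquad S'1=-\eps',\qquad S'\eps'=1 .
\]
In the basis $1,\eps'$ we are in the situation of (1), with $\xi^2$ in place of $\xi$. This completes the proof of invariance.

\smallskip
{\bf(4)} We turn to the remaining claims. Modulo $1-\xi$, the representation $\rho$ is the standard one and $\eps^2=0$. States become covectors, through $\mu\mapsto\mu(b)+\mu(c)\eps$, and (\ref{vertex}) becomes (\ref{classical}) modulo $p$. The state $v_i$ becomes $\mu_i$, and $s$ becomes $D_\Gamma$. This is the congruence.

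Conditions (R1) and (R2) hold by construction, with $G=SL_3(\Z)$. Projection to the first summand in (2) gives (R3).

Finally, $\bigoplus_{a\in\F_p^3}\mathcal E_a\otimes\C$ is irreducible under the group generated by $SL_3(\F_p)$ and the characters of the grading, and it is not abelian. So it is a sum of isomorphic simple Lie algebras. It contains $\mathfrak{sl}_p$, hence the dimension of a simple factor is at least $p^2-1$, and it divides $52$ or $248$ respectively. Only $F_4$ and $E_8$ fit.\qed

\subsection{Roots of unity of even order}

\begin{proposition}\label{even}
If $y$ has order $k\in\{2,4,6\}$, there is a refinement in $\R^3$ with parameter $y$.
\end{proposition}

\begin{proof}
Let $H$ be the compact simply connected group of type $G_2$, $E_7$, $E_8$ respectively. The node with mark $k$ in the extended Dynkin diagram gives an element $x_3\in H$, with $\Ad x_3$ of order $k$, whose centralizer is
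\[
Z=\Big(\prod_iSU(n_i)\Big)\Big/\langle(c_i)\rangle,\qquad(n_i)=(2,2),\ (4,4,2),\ (6,3,2).
\]
Here $c_i$ generates the center of $SU(n_i)$. We identify equal factors so that their elements $c_i$ agree.

Up to conjugacy, $SU(n_i)$ contains a unique pair with commutator $c_i$, formed by multiples of clock and shift matrices. Both elements are regular. Their joint eigenspaces in $\mathfrak{sl}_{n_i}$ are lines, one for each nontrivial pair of $n_i$-th roots of unity. Take such a pair in every factor, and the same pair in equal factors. This gives a commuting triple $(x_1,x_2,x_3)$ in $H$ with finite centralizer.

By \cite[Theorems 1.4.1 and 1.8.1]{BFM}, such a triple is an isolated point of the moduli space of flat $H$-connections on the $3$-torus, and distinct components of this space have distinct Chern--Simons invariants. The action of $SL_3(\Z)$ preserves the Chern--Simons invariant. It therefore takes our triple to conjugate triples.

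Fix a primitive $k$-th root of unity $\zeta$ and put
\[
\g_a=\{v\in\operatorname{Lie}H\otimes\C\ :\ \Ad(x_j)v=\zeta^{a_j}v,\ j=1,2,3\}.
\]
Let $G$ consist of the pairs $(\gamma,\eta)\in SL_3(\Z)\times H$ in which $\eta$ conjugates the triple to its transform under the contragredient of $\gamma$. Then $\Ad\eta$ maps $\g_a$ to $\g_{\gamma a}$. We have $\g_0=0$. The spaces $\g_{je_1}$ lie in the centralizer of $x_2$ in $\operatorname{Lie}Z\otimes\C$, which is abelian. By symmetry, $\g$ is a vertex rule. The space $\g_{e_1}$ consists of one line from each factor with $n_i=k$, which gives (R1).

If $\gamma=1$, then $\eta$ is a monomial in $x_1,x_2$ times a central element of $Z$, so it is scalar on $\g_{e_1}$. The transvection $e_2\mapsto e_2+e_1$ fixing $e_1,e_3$ has a lift $\eta\in Z$ with equal components in equal factors, and this lift is scalar on $\g_{e_1}$ too. These elements and their conjugates under the stabilizer of $e_1$ generate the group considered in (R2).

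Elements of $G_P$ have $\eta\in Z$, so they preserve each factor. In the first factor $\mathfrak{sl}_k$, take nonzero matrices $B_1,B_2$ of degrees $e_1,e_2$. They commute up to a primitive $k$-th root of unity, which is $y^{\pm1}$. Since $\mathfrak s_y=\mathfrak s_{1/y}$, we may assume $B_1B_2=yB_2B_1$. The elements
\[
(y^{1/2}-y^{-1/2})^{-1}\,y^{-a_1a_2/2}B_1^{a_1}B_2^{a_2},\qquad a\notin kP,
\]
satisfy the relations of $\mathfrak s_y$. Projection to this factor gives (R3).
\end{proof}

\section{On the classification of refined counts in $\R^m$}

\subsection{The classification statement}

\begin{theorem}\label{main}
A refinement in $\R^m$ with parameter $y\in\C^*$ exists exactly in the following cases:
\begin{itemize}
\item $m=2$ and $y$ is arbitrary;
\item $m=3$ and $y^k=1$ for some $1\le k\le6$;
\item $m\ge4$ and $y=1$.
\end{itemize}
\end{theorem}

In particular, for $m\ge3$ there is no refinement in the sense of Definition \ref{def} with a formal parameter. Indeed, one defined over $\C(y^{1/2})$ or $\C((y-1))$ would give, after an abstract embedding of that field in $\C$, a refinement with transcendental $y$.

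Existence follows from Section 1(3), Theorem \ref{odd} and Proposition \ref{even}. We now prove necessity.

\subsection{Proof in dimension three}\label{three}
Throughout, $a,b$ are primitive vectors. A pair is {\it unimodular} if it extends to a basis of the lattice. Every primitive vector in the quadrant $\Z_{\ge0}^2\subset P$ is obtained from $e_1,e_2$ by repeatedly adding unimodular pairs.

We shall read off $y$ from the identity
\begin{equation}\label{test}
[X,[[[X,Z],Z],Z]]=\lambda\,[[X,Z],[[X,Z],Z]].
\end{equation}
It is unchanged by rescaling $X$ and $Z$. It holds for $X=f_{e_1}$, $Z=f_{e_2}$ in $\mathfrak s_y$ with $\lambda=y+1+y^{-1}$. All its brackets are unimodular except $(1,0)+(1,3)=(2,3)$, which has determinant $3$. If $X,Z$ are invertible operators with $XZ=wZX$ and $w\ne1$, then (\ref{test}) holds precisely for $\lambda=w+1+w^{-1}$.

Put $V=\g_{e_3}$ and $W=\bigoplus_{p\in P}\g_{e_3+p}$. For $p,a\in P$ choose lifts $S_p,T_a\in G$ of
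\[
S_p:u\mapsto u+u_3\,p,\qquad T_a:u\mapsto u+\big(a\wedge(u_1,u_2)\big)\,a .
\]
By (R2), the stabilizer $G_a$ of $a$ acts projectively on $\g_a$ through $SL(\Z^3/\Z a)$. There $S_p$ is the $(a\wedge p)$-th power of one transvection. Statements about $P$ can be transported by $G$ to the oriented plane $Q(a)$ with basis $a,e_3$. This plane is preserved by $S_a$, and $T_a$ is one of the shears fixing it pointwise. Recall that two elementary transvections along a unimodular pair generate $SL_2(\Z)$.

For $a\in P$ and $x\in\g_a$, regard $\ad x$ as an operator on $W$, and put
\[
A(x)=S_a^{-1}\circ\ad x|_V\in\operatorname{End}V .
\]
If $x$ is an eigenvector of all $S_p$, then $\ad x$ acts on $\g_{e_3+p}$ as a nonzero multiple of $S_pS_aA(x)S_p^{-1}$. So, for two such eigenvectors,
\begin{equation}\label{twist}
[x,x']=0\quad\Longrightarrow\quad A(x)A(x')=u\,A(x')A(x)\ \text{ for some }u\in\C^* .
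\end{equation}

\smallskip
{\bf(1)} {\it Suppose that $K_a$ is $G_a$-invariant.} Then the lines $L_a=\g_a/K_a$ extend to a $G$-equivariant family over all primitive vectors. Any two vectors lie in an image of $P$. So by (R3) the brackets between primitive degrees descend to these lines, and the unimodular brackets are nonzero.

Take nonzero $x,z,v$ in $L_{e_1},L_{e_2},L_{e_3}$. The operators $X=\ad x$ and $Z=\ad z$ on $\bigoplus_pL_{e_3+p}$ are invertible. Their group commutator preserves each line and commutes with all $S_p$. Hence $XZ=wZX$ for a scalar $w$. Consider the nonzero elements
\[
j_1=[x,[z,v]],\qquad j_2=[z,[v,x]],\qquad j_3=[v,[x,z]]
\]
of the line $L_{e_1+e_2+e_3}$. A lift of the cyclic permutation of the basis gives $j_2/j_1=j_3/j_2=j_1/j_3$. Since $j_1+j_2+j_3=0$, this ratio is a primitive cube root of unity. So $w=-j_1/j_2$ has order $6$, and (\ref{test}) gives $y=w^{\pm1}$.

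\smallskip
From now on $K_a$ is not $G_a$-invariant. Then $\dim\g_a=2$, and an elementary transvection does not act on $\g_a$ by a scalar.

\smallskip
{\bf(2)} {\it Suppose that it is not diagonalizable.} The logarithm of the unipotent part of $S_p$ on $\g_a$ is $(a\wedge p)N_a$, where $N_a$ has kernel and image $K_a$. These logarithms are derivations. For $a\wedge b=1$, taking $p=b$ and $p=a$ gives
\[
N_{a+b}[x,x']=[N_ax,x']=[x,N_bx'].
\]
Hence $[K_a,K_b]=0$, and $\ad x:\g_b\to\g_{a+b}$ is bijective for $x\notin K_a$.

Let $k_a$ span $K_a$. The kernel in $\g_a$ associated with $Q(a)$ differs from $K_a$. Applying the previous paragraph to $Q(a)$, we see that $A(k_a)$ is invertible and commutes with the unipotent part of $T_a$ on $V$. In particular its trace is nonzero. So $u=1$ in (\ref{twist}) for $k_a,k_b$. The commuting operators $A(k_a),A(k_b)$ are conjugate up to a factor, while $T_a,T_b$ have different eigenlines in $V$. Therefore both operators are scalar.

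Thus $Y_a=\ad k_a$ is a multiple of $S_a$ on each summand of $W$. The operator $Y_{a+b}^{-1}Y_aY_b$ is scalar on each summand and commutes with $Y_a,Y_b$, so it is a scalar. Consequently, in the positive quadrant, every $Y_a$ is a multiple of a monomial in the commuting operators $Y_1=Y_{e_1}$ and $Y_2=Y_{e_2}$.

Now take $x\in\g_{e_1}\setminus K_{e_1}$ and $z\in\g_{e_2}\setminus K_{e_2}$. Commutators with $\ad x$ and $\ad z$ define derivations of $\C[Y_1,Y_2]$. They are nonzero multiples of $Y_1Y_2\,\partial/\partial Y_2$ and $Y_1Y_2\,\partial/\partial Y_1$, and these satisfy (\ref{test}) precisely for $\lambda=3$. On the other hand, $x,z$ satisfy (\ref{test}) with $\lambda=y+1+y^{-1}$ modulo $K_{(2,3)}$, which induces the zero derivation. Hence $y=1$.

\smallskip
{\bf(3)} {\it Suppose that it is diagonalizable.} Then $\g_a=K_a\oplus L_a$, where $S_p$ acts on $L_a$ by a scalar $\theta(p,a)$ and on $K_a$ by $\theta(p,a)r^{a\wedge p}$. The number $r\ne1$ does not depend on $a$. By (R3), for unimodular pairs $[L_a,L_b]=L_{a+b}$ and $\theta(p,a+b)=\theta(p,a)\theta(p,b)$. So $\theta(p,\cdot)$ is a character on the positive quadrant. Comparing eigenvalues, we get $[K_a,L_b]=0$ for unimodular pairs, and
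\[
[K_a,K_b]\subset K_{a+b},\qquad[L_a,L_b]\subset L_{a+b}
\]
for unimodular pairs and for the pair $(1,0),(1,3)$.

If $L_a$ is $G_a$-invariant, the argument of (1) applies to these sublines, and $y$ has order $6$. We may therefore assume that $G_a$ acts irreducibly. Then $K_a$ and $L_a$ differ from both eigenlines in $\g_a$ associated with $Q(a)$. Likewise $T_a,T_b$ have no common eigenline in $V$ when $a\wedge b=1$. By the bracket rules for $Q(a)$, every $A(x)$, $x\in\g_a$, is diagonal in the eigenbasis of $T_a$.

Suppose that $[K_a,K_b]=0$. Then $A(K_a)$ and $A(L_b)$ are spanned by eigenprojectors $\pi_a,\pi_b$ of $T_a,T_b$. The products $\pi_a\pi_b$ and $\pi_b\pi_a$ are nonzero and have different images, contradicting (\ref{twist}). So $[K_a,K_b]=K_{a+b}$. It follows that $A$ is injective on $\g_a$, and that $A(K_a)$ and $A(L_a)$ are spanned by invertible operators.

Apply (\ref{twist}) to $K_a$ and $L_b$. Determinants give $u=\pm1$. If $u=-1$, then $A(K_a)$ and $A(L_b)$ are traceless, and so is $A(L_a)$ by symmetry. Traceless diagonal matrices form a line, so this contradicts injectivity. Hence $u=1$, and exactly one of the two families $K,L$ has scalar operators $A$.

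Denote by $Y_a$ the operators on $W$ given by this family, and by $X_a$ those given by the other one. As in (1), $Y_{e_1}Y_{e_2}=wY_{e_2}Y_{e_1}$, and $w\ne1$ because unimodular brackets are nonzero. In the positive quadrant $Y_a$ is therefore a multiple of a monomial in $Y_{e_1},Y_{e_2}$. We normalize these monomials so that
\[
Y_aY_b=s^{a\wedge b}Y_{a+b},\qquad s^2=w .
\]
Each $X_a$ commutes with $Y_a$ and with $Y_b$ for a unimodular neighbor $b$, hence with all the monomials.

The operator $Y_{e_2}^{-1}S_{e_2}$ is scalar on each summand of $W$, so conjugation by it rescales $X_{e_1}$ and $Y_{e_1}$ equally. Comparing conjugation by $S_{e_2}$ and by $Y_{e_2}$, we obtain $w=r^{\pm1}$. Put $t=w+w^{-1}$; then $t\ne2$.

\smallskip
{\bf(4)} {\it We determine $t$.} Let $\sigma_a$ be the involution of $V$ equal to $1$ and $-1$ on the lines $L$ and $K$ associated with $Q(a)$. After rescaling, $X_a|_V=Y_aB_a$, where $B_a=\alpha+\sigma_a$ and, by symmetry, $\alpha$ is independent of $a$. For the pairs occurring in (\ref{test}), with $k=a\wedge b\in\{1,3\}$, the bracket rules read
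\begin{equation}\label{rel}
s^{-k}B_aB_b-s^kB_bB_a=\kappa_kB_{a+b},\qquad\kappa_1\ne0 .
\end{equation}

Write $\sigma\cdot\sigma'=\frac12\tr(\sigma\sigma')$, and let $\beta_1$ be the common value of $\sigma_a\cdot\sigma_b$ on unimodular pairs. These involutions have no common eigenline, so $\beta_1\ne\pm1$. Conjugation by $T_a$ fixes $\sigma_a$ and has eigenvalues $w^{\pm1}$ on the traceless matrices orthogonal to it. Hence
\[
\sigma_{b+a}+\sigma_{b-a}=t\sigma_b+(2-t)\beta_1\sigma_a .
\]
Pairing with $\sigma_b$ gives $2\beta_1=t+(2-t)\beta_1^2$, and therefore
\[
\beta_1=\frac t{2-t},\qquad\sigma_{b+a}+\sigma_{b-a}=t(\sigma_a+\sigma_b).
\]
With $\Sigma=\sigma_{01}+\sigma_{11}+\sigma_{12}$, the last relation yields
\[
\sigma_{10}=t\Sigma-(t+1)\sigma_{12},\quad\sigma_{13}=t\Sigma-(t+1)\sigma_{11},\quad\sigma_{23}=t\Sigma-(t+1)\sigma_{01}.
\]
So these three involutions have a common pairwise product $\beta_3$, and
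\begin{equation}\label{beta}
1-\beta_3=(t+1)^2(1-\beta_1).
\end{equation}

Pair (\ref{rel}) with $1$ and with $\sigma_a$:
\begin{equation}\label{traces}
(s^{-k}-s^k)(\alpha^2+\beta_k)=\kappa_k\alpha,\qquad(s^{-k}-s^k)\,\alpha(1+\beta_k)=\kappa_k\beta_k .
\end{equation}
If $w^k\ne1$, eliminating $\kappa_k$ gives $\alpha^2=\beta_k^2$. Thus either $w^3=1$, that is $t=-1$, or $\beta_3=\pm\beta_1$. By (\ref{beta}), the sign $+$ means $t(t+2)=0$, and the sign $-$ means $t(t^2+t-1)=0$. We conclude that $w$ has order $2$, $3$, $4$ or $5$.

If the $Y_a$ come from the family $L$, then (\ref{test}) gives $y=w^{\pm1}$. Otherwise it gives $y+1+y^{-1}=\kappa_3/\kappa_1$. For $t\ne0$ we have $\alpha\ne0$, and (\ref{traces}) yields
\[
\frac{\kappa_3}{\kappa_1}=(t+1)\,\frac{\beta_1^2+\beta_3}{\beta_1^2+\beta_1}=
\begin{cases}-1,&t=-2,\\ 0,&t=-1,\\ t^2-1,&t^2+t=1.\end{cases}
\]
So $y$ has order $2$, $3$ or $5$ respectively. For $t=0$ we have $\alpha=\beta_1=\beta_3=0$, and the involutions in (\ref{rel}) anticommute. Taking determinants gives $\kappa_1^2=\kappa_3^2=-2$, so $y$ has order $2$ or $4$. This proves the theorem for $m=3$.\qed

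\subsection{Proof in higher dimensions}
Let $m\ge4$. The group $SL(\Z^m/\Z e_1)=SL_{m-1}(\Z)$ acts projectively on $\g_{e_1}$. The stabilizer $SL_{m-2}(\Z)\ltimes\Z^{m-2}$ of $e_2$ preserves $K_{e_1}$. We make its action linear by requiring that it preserve $\ell$.

The characters of $\Z^{m-2}$ occurring in $\g_{e_1}$ include the trivial one and are permuted by $SL_{m-2}(\Z)$. The orbit of a nontrivial character has at least $2^{m-2}-1\ge m-1$ elements. By (R1), only the trivial character occurs. Hence elementary matrices act unipotently on $\operatorname{End}\g_{e_1}$.

For $n\ge3$, a finite-dimensional complex representation of $SL_n(\Z)$ in which the elementary matrices are unipotent extends to an algebraic representation of $SL_n(\C)$ \cite[\S16]{BMS}, \cite{St}. So $\g_{e_1}$ is projectively a representation of $SL_{m-1}(\C)$ of dimension at most $m-1$. The stabilizer of $e_2$ preserves a hyperplane in it. This leaves two possibilities: the action is trivial, or $\g_a\simeq a^\perp\otimes\C$.

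In the first case, Section \ref{three}(1) shows that $j_2/j_1$ is a primitive cube root of unity. But $SL_m(\Z)$ contains an element exchanging $e_1,e_2$ and fixing $e_3$. Its lift gives $j_2/j_1=j_1/j_2$, a contradiction.

In the second case, for primitive $a\in\Z^3\subset\Z^m$ let $I_a\subset\g_a$ be the annihilator of $\Z^3$. Let $a,b\in\Z^3$ be independent, with $a,b,a+b$ primitive, and let $f$ be an integral covector vanishing on $\Z^3$. A lift of $u\mapsto u+f(u)b$ is scalar on $\g_b$. On $\g_a$ and $\g_{a+b}$ the logarithm of its unipotent part is $\mu\mapsto-\mu(b)f$. This logarithm is a derivation, so $[I_a,\g_b]\subset I_{a+b}$.

The two-dimensional quotients $\g_a/I_a$ thus inherit the brackets between primitive degrees, the $SL_3(\Z)$-symmetry and the map $\ell$. Transvections act on them non-diagonalizably. The argument of Section \ref{three}(2) uses only primitive degrees and the vanishing of brackets of parallel degrees. It applies here and gives $y=1$.\qed

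\section{On refined count of complex curves}
Here we also allow marked points. Let $Y=M_{0,k}\times(\C^*)^m$ parameterize complex rational curves of degree $\Delta$ in $(\C^*)^m$, with $k$ punctures and marked points in total. Let $\ev:Y\to(\C^*)^d$, $d=\dim Y$, be a dominant map whose coordinates are values of characters at these points. Let $\Ev$ be its tropical counterpart, and $m_\Gamma=|\det\Ev|$ on the cone $\Gamma$.

\begin{theorem}\label{trace}
Let $M$ be a locally invariant multiplicity, with values in a complex vector space, on the cones with $m_\Gamma\ne0$. There is a rational function $F$ on $\overline M_{0,k}$, equal to $M(\Gamma)/m_\Gamma$ at the corresponding point strata, such that for generic $\mathbf z\in(\C^*)^d$ and $\mathbf c\in\R^d$
\[
\sum_{C\in\ev^{-1}(\mathbf z)}F(C)=\sum_{\Gamma\in\Ev^{-1}(\mathbf c)}M(\Gamma).
\]
\end{theorem}

This applies to the invariants of Section 2 by Lemma \ref{jacobi}. It also applies to the $\Z[\Lambda^2\Z^m]$-valued invariant of \cite[Theorem 3.4]{Sh}, whose proof establishes local invariance. The point $\mathbf z$ need not be close to the tropical limit.

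\begin{proof}
Let $\omega_d,\omega_m$ be the standard invariant volume forms of the tori. Then $\ev^*\omega_d=J\wedge\omega_m$, where $J$ is a logarithmic top form on $\overline M_{0,k}$. Near the point stratum $\Gamma$, the coordinates of $\ev$ are monomials times units, with exponent matrix $\Ev|_\Gamma$. So the residue of $J$ at $\Gamma$ is $m_\Gamma$, if we orient the cone by $\Ev$.

The boundary strata of $\overline M_{0,k}$ are smooth rational varieties. Hence residues at point strata identify logarithmic top forms with top-dimensional cycles of the tropical moduli space, and the same holds on each stratum. Local invariance says that $\sum M(\Gamma)[\Gamma]$ is such a cycle. Let $\Phi$ be the corresponding form, and put $F=\Phi/J$. Its trace $\operatorname{Tr}F$ under $\ev$ is a rational function on $(\C^*)^d$. We show that it is constant.

Let $v$ be a divisorial valuation of $\C(Y)$ lying over a prime divisor of $(\C^*)^d$. Suppose that $\Phi\wedge\omega_m$ has a pole along $v$. This form is logarithmic on $\overline M_{0,k}\times(\mathbb P^1)^m$. So $v$ is a monomial valuation, that is, a nonzero point of the tropical moduli space, and $\Phi$ has nonzero residue on the stratum of $\overline M_{0,k}$ under its center. This residue is nonzero at some point stratum $\Gamma$. Then $m_\Gamma\ne0$, and the closed cone $\Gamma$ contains $v$, so $\Ev(v)\ne0$. But the coordinates of $\ev$ are units at $v$, a contradiction. The trace of a regular top form under a finite map is regular. Therefore $\operatorname{Tr}F$ is a Laurent polynomial.

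Evaluate it at $(t^{c_1},\dots,t^{c_d})$, over the field of Hahn series, for generic $\mathbf c$ with rationally independent coordinates. Each solution tropicalizes to a point of $\Ev^{-1}(\mathbf c)$. By the local monomial form of $\ev$ and Hensel's lemma, there are $m_\Gamma$ solutions over a point in the cone $\Gamma$. On each of them $F$ reduces to $M(\Gamma)/m_\Gamma$. So $\operatorname{Tr}F$ has nonnegative order in $t$, and its reduction is the tropical count. Since this holds for a dense set of $\mathbf c$, the Laurent polynomial is constant and equals that count.
\end{proof}

\end{document}
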